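\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\g{\mathbf{g}}
\def\U{\mathbf{U}}
\def\bH{\mathbf{H}}
\def\bV{\mathbf{V}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\ddt{\frac{d}{dt}}

\begin{document}

\title{Uniqueness and global solutions beyond small temperature for a
diffuse-interface model with thermo-induced Marangoni effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Allen--Cahn--Boussinesq system with temperature
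dependent surface tension, viscosity and thermal diffusivity. In two
dimensions, for every bounded initial temperature of finite energy, we prove
that there is a unique maximal weak solution and that it becomes strong
instantly. This settles a uniqueness question left open by H.~Wu. We then
obtain global, uniformly bounded solutions, weak in three dimensions and strong
in two, for an explicit range of temperatures that does not depend on the
domain. This range contains Wu's and exceeds it by an unbounded factor for both
small and large surface tension. In two dimensions the temperature may leave
the range by an arbitrarily large amplitude, provided that the excess is small
in $L^1$ relative to the thermal diffusivity. Global existence with no
restriction at all remains open.
\end{abstract}

\section{Introduction}

When the temperature varies along the interface between two fluids, so does the
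surface tension, and the resulting tangential force sets the fluids in motion.
A diffuse-interface description of this thermo-induced Marangoni effect (see
\cite{SLX}) couples a velocity $\u$, a phase function $\phi$ and a relative
temperature $\theta$ through
\begin{align}
&\u_t+\u\cdot\nabla\u-\nabla\cdot(2\mu(\theta)\D\u)+\nabla P
 =-\nabla\cdot(\lambda(\theta)\nabla\phi\otimes\nabla\phi)+\theta\g,
 \quad \nabla\cdot\u=0,\label{1}\\
&\phi_t+\u\cdot\nabla\phi=\gamma(\Delta\phi-W'(\phi)),\label{2}\\
&\theta_t+\u\cdot\nabla\theta=\nabla\cdot(\kappa(\theta)\nabla\theta)\label{3}
\end{align}
in $(0,T)\times\Omega$, together with
\begin{equation}
(\u,\phi,\theta)|_\Gamma=(\mathbf 0,\phi_b(x),0),\qquad
(\u,\phi,\theta)|_{t=0}=(\u_0,\phi_0,\theta_0).\label{4}
\end{equation}
The domain $\Omega\subset\mathbb R^n$, $n=2,3$, is bounded with smooth boundary
$\Gamma$. The tensor $\D\u$ is the symmetric gradient, $\g$ is a constant
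vector, $\gamma>0$, and all gradient forces are included in $P$. Throughout,
\[
W(s)=\frac{(s^2-1)^2}{4\varepsilon^2},\qquad \lambda(s)=\lambda_0(a-bs),\qquad
\mu,\kappa\in C^2(\mathbb R;(0,\infty)),
\]
with $\varepsilon,\lambda_0,a>0$ and $b\ne0$. Note that $\lambda$ may change
sign.

Wu and Xu \cite{WX} analysed the case of constant $\mu$ and $\kappa$. The
general problem was treated by Wu \cite{Wu}, who proved local existence of
strong solutions for $n=2,3$. For $n=2$ he obtained global weak and strong
solutions if $\|\theta_0\|_{L^\infty}\le\Theta_1$, where
\begin{equation}
\Theta_1=\frac1{2c_1c_2|b|}
\Big(\frac{a\gamma}{2\lambda_0}\min_{|s|\le\Theta_1}\mu(s)\Big)^{1/2}
\label{Theta}
\end{equation}
and $c_1,c_2$ are interpolation and elliptic constants of $\Omega$. Uniform
bounds and decay required a second threshold $\Theta_2\le\Theta_1$. Uniqueness
of weak solutions was posed as an open problem \cite[Remark 4.2]{Wu}. For
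related Allen--Cahn models, Lopes and Planas obtained global results in two
dimensions for small temperature \cite{LP21}, and local ones when the interface
thickness depends on $\theta$ \cite{LP22}. Smallness is not needed if \eqref{2}
is replaced by the Cahn--Hilliard equation; see Chen \cite{Chen} and Chen and
Wu \cite{CW}. There the fourth-order dissipation dominates the capillary
stress, whereas for \eqref{2} the two have the same scaling. For the Boussinesq
system in the plane, with no phase function, He and Liao \cite{HL} proved
uniqueness for $(\u_0,\theta_0)\in L^2\times H^1$.

Our aim is to improve the global theorems of \cite{Wu} in three ways.
\begin{itemize}
\item For $n=2$, we prove local existence, uniqueness and smoothing of weak
solutions, and decay of all global ones, with no condition on the size of
$\theta_0$. In particular, $\Theta_2$ is not needed (Theorem \ref{A}).
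\item We enlarge the range of temperatures that gives global existence, and
cover $n=3$ (Theorem \ref{B}). For instance, let $\mu$ be constant,
$\kappa\equiv\gamma$ and $R=a\lambda_0/(\gamma\mu)$. Then \eqref{Theta} allows
$\lambda_0|b|\|\theta_0\|_{L^\infty}/(\gamma\mu)$ to be of order $R^{1/2}$. We
allow order $1+R^{2/3}$, and order $1+R^{3/4}$ if $b\theta_0\le0$.
\item For $n=2$, we obtain global solutions for initial temperatures of
arbitrarily large amplitude that are small in $L^1$, and for arbitrary data if
the thermal diffusivity is large (Theorem \ref{C}).
\end{itemize}
We do not prove or disprove global existence for all data and all coefficients.

The obstacle is that the work done by the capillary stress is not balanced by a
loss of mixing energy. In \cite{Wu} this energy is weighted by $\lambda(0)$. We
weight it either by a free constant or by $\lambda(\theta)$ itself. In the
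second case the capillary work cancels, and the new errors contain fewer powers
of the velocity gradient. This produces the exponents $2/3$ and $3/4$. Large
amplitudes are handled by a local existence time that does not depend on
$\kappa$ or on $\nabla\theta_0$, combined with the smoothing estimate of Nash
\cite{Nash}. For uniqueness we compare solutions one derivative below the
energy level, as Giorgini, Miranville and Temam \cite{GMT} did for the
Navier--Stokes--Cahn--Hilliard system. Here we use the $L^4$ pressure estimate
of Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}. The transformation of the
temperature and the semi-Galerkin approach are taken from \cite{SZ,Wu}.

Section 2 states the results. Section 3 treats local existence and uniqueness
of weak solutions, and Section 4 contains the global estimates. The approximate
solutions are constructed in the Appendix.

\section{Preliminaries and Main Results}

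\subsection{Functional setup and notations}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of
$L^2(\Omega)$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. Matrices carry
the Frobenius norm. The closures of the solenoidal test fields in $L^2$ and
$H^1$ are $\bH$ and $\bV$. On $\bV$ we use the norm
$\|\nabla\v\|=\sqrt2\|\D\v\|$. The Stokes operator $S$ has domain
$D(S)=H^2\cap\bV$, on which $\|\w\|_{H^2}\le c\|S\w\|$ \cite{Te}. The span of
its first $m$ eigenfunctions is $\bV_m$, with orthogonal projection $\Pi_m$. We
use the Gagliardo--Nirenberg inequalities
\begin{align}
&\|\nabla f\|_4^2\le c\|f\|_\infty\|f\|_{H^2}&&(n=2,3),\label{GN}\\
&\|f\|_4^2\le c\|f\|\|f\|_{H^1},\qquad
\|f\|_6^3\le c\|f\|_4^2\|f\|_{H^1}&&(n=2).\label{Lad}
\end{align}
Positive constants $c,C$ may change from line to line. Unless stated otherwise,
they depend only on $\Omega$, $\phi_b$, the coefficients and a bound for
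$|\theta|$.

The data always satisfy, as in \cite{Wu},
\begin{equation}
\u_0\in\bH,\quad \phi_0\in H^1,\quad|\phi_0|\le1,\quad
\phi_0|_\Gamma=\phi_b\in H^{3/2}(\Gamma),\quad
\theta_0\in H^1_0\cap L^\infty.\label{data}
\end{equation}
Let $\Phi\in H^2$ be the harmonic extension of $\phi_b$, and let
$\ell=1+\|\phi_b\|_{L^\infty(\Gamma)}\le2$. Let $I(\theta_0)$ be the smallest
closed interval containing $0$ and the essential range of $\theta_0$. Finally,
set
\begin{gather*}
\vartheta=\int_0^\theta\kappa(s)\,ds,\qquad \xi=\Delta\phi-W'(\phi),\\
\E=\|\u\|^2+\|\nabla\phi\|^2+\|\nabla\vartheta\|^2,\qquad
\N=\|\nabla\u\|^2+\|\Delta\phi\|^2+\|\Delta\vartheta\|^2.
\end{gather*}
For bounded $\theta$ with zero trace, the chain rule and \eqref{GN} show that
$\|\theta\|_{H^2}$ and $\|\Delta\vartheta\|$ are comparable. Equation \eqref{3}
is equivalent to each of
\begin{equation}
\theta_t+\u\cdot\nabla\theta=\Delta\vartheta,\qquad
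\vartheta_t+\u\cdot\nabla\vartheta=\kappa(\theta)\Delta\vartheta.\label{Kir}
\end{equation}

\subsection{Main results}

For $n=2$ the following notions are those of \cite{Wu}.

\begin{definition}\label{def}
A \emph{weak solution} on $[0,T]$ is a triple with
\begin{gather*}
\u\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV),\qquad
\phi-\Phi,\ \theta\in L^\infty(0,T;H^1_0\cap L^\infty)\cap L^2(0,T;H^2),\\
\u_t\in L^{4/n}(0,T;\bV'),\qquad \phi_t,\theta_t\in L^{4/n}(0,T;L^2),
\end{gather*}
that attains the initial data, solves \eqref{2} and \eqref{3} a.e., and
satisfies, for all $\v\in\bV$ and a.e.\ $t$,
\begin{equation}
\langle\u_t,\v\rangle+(2\mu(\theta)\D\u,\D\v)
=(\u\otimes\u+\lambda(\theta)\nabla\phi\otimes\nabla\phi,\nabla\v)
+(\theta\g,\v).\label{weak}
\end{equation}
It is a \emph{strong solution} if also
$\u\in L^\infty(0,T;\bV)\cap L^2(0,T;H^2)\cap H^1(0,T;\bH)$,
$\phi,\theta\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$ and
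$\phi_t,\theta_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$.
\end{definition}

(A) \emph{Well-posedness in $2D$ for arbitrary temperature.}

\begin{theorem}\label{A}
Let $n=2$ and assume \eqref{data}. There is $T_*\in(0,\infty]$ such that
\eqref{1}--\eqref{4} has a weak solution on $[0,T]$ if and only if $T<T_*$.
Moreover:

(1) The weak solution is unique. The difference
$(\bar\u,\bar\phi,\bar\theta)$ of two weak solutions on $[0,T]$ with the same
$\phi_b$ satisfies
\[
\sup_{[0,T]}\big(\|\bar\u\|_{\bV'}+\|\bar\phi\|+\|\bar\theta\|\big)
\le C\big(\|\bar\u(0)\|_{\bV'}+\|\bar\phi(0)\|+\|\bar\theta(0)\|\big),
\]
where $C$ depends on $T$ and on their norms as weak solutions.

(2) If $\phi_b\in H^{5/2}(\Gamma)$, the solution is strong on $[\tau,T]$ for
$0<\tau<T<T_*$. One may take $\tau=0$ if
$(\u_0,\phi_0,\theta_0)\in\bV\times H^2\times H^2$.

(3) If $T_*=\infty$, then $\E$ is bounded. If also $\phi_b\in H^{5/2}(\Gamma)$,
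the solution is bounded in $\bV\times H^2\times H^2$ for $t\ge1$, and
\[
\lim_{t\to\infty}\big(\|\u\|_{\bV}+\|\Delta\phi-W'(\phi)\|
+\|\theta\|_{H^2}\big)=0.
\]

(4) If $T_*<\infty$, then $\phi$ is not uniformly continuous on
$(T_*/2,T_*)\times\Omega$. If in addition $\lambda>0$ on $I(\theta_0)$, neither
is $\theta$.
\end{theorem}

(B) \emph{Global solutions in $2D$ and $3D$ for an explicit range of
temperatures.}

For a compact interval $J\ni0$, let $\mu_J,\lambda_J,\kappa_J$ be the minima of
$\mu,\lambda,\kappa$ on $J$, and let $\overline\kappa_J=\max_J\kappa$. Put
$\omega_2=4\pi/(3\ell)$ and $\omega_3=2\pi/(\sqrt3\,\ell)$.

\begin{definition}
The interval $J$ is \emph{admissible} if one of the following holds.

\textup{(H1)} There is a constant $\Lambda>0$ such that
\[
|\lambda(s)-\Lambda|<\omega_n\sqrt{\gamma\Lambda\mu(s)}
\qquad\text{for all }s\in J.
\]

\textup{(H2)} $\lambda_J>0$ and
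$\lambda_0|b||J|\le\dfrac{\kappa_J}{5\overline\kappa_J}\min\{P_1,P_2\}$, where
\[
P_1=\frac{\kappa_J^{1/2}\mu_J^{1/4}(\gamma\lambda_J)^{3/4}}{\gamma+\kappa_J},
\qquad
P_2=\frac{\mu_J^{1/3}(\gamma\lambda_J)^{2/3}}{\kappa_J^{1/3}}.
\]
If $bs\le0$ for all $s\in J$, the entry $P_2$ is omitted.
\end{definition}

\begin{theorem}\label{B}
Let $n=2,3$ and assume \eqref{data}. Suppose that $\theta_0$ takes values in an
admissible interval $J$. Then \eqref{1}--\eqref{4} has a weak solution on
$[0,\infty)$, and
\begin{equation}
\E(t)+\int_t^{t+1}\N\,d\tau\le C\E(0)e^{-ct}+C,\qquad t\ge0,\label{diss}
\end{equation}
with $c,C$ depending only on $J$, $\Omega$, $\phi_b$ and the coefficients. In
particular, for $n=2$ we have $T_*=\infty$ in Theorem \ref{A}.
\end{theorem}

\begin{corollary}\label{cor}
Let $n=2$.

(1) On $[-\Theta_1,\Theta_1]$, condition \textup{(H1)} holds with
$\Lambda=\lambda(0)$, even if $\omega_2$ is replaced by $\omega_2/11$. Thus
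Theorems \ref{A} and \ref{B} contain Theorems 2.2 and 2.3 of \cite{Wu}.

(2) Let $\mu$ be constant, $\kappa\equiv\gamma$, $R=a\lambda_0/(\gamma\mu)$ and
$\delta=\lambda_0|b|\|\theta_0\|_\infty/(\gamma\mu)$. Then $T_*=\infty$ if
\[
\delta\le\max\Big\{\sqrt{1+R},\ \frac{R^{2/3}}{32}\Big\},
\qquad\text{or if}\qquad b\theta_0\le0\ \text{ and }\
\delta\le\frac{R^{3/4}}{10}.
\]
The condition $\|\theta_0\|_\infty\le\Theta_1$ requires $\delta\le\sqrt R/5$.
\end{corollary}

(C) \emph{Global solutions in $2D$ for temperatures of arbitrary amplitude.}

\begin{theorem}\label{C}
Let $n=2$, assume \eqref{data}, and let $\|\theta_0\|_\infty\le M$ with $M$
arbitrary. Put $\underline\kappa=\min_{[-M,M]}\kappa$. There is $T_1>0$,
depending only on $\u_0,\phi_0,M,\Omega$ and the coefficients other than
$\kappa$, with the following property. Let $J\ni0$ be a compact interval and
$\rho>0$ be such that $J+[-\rho,\rho]$ is admissible. Then
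\[
\text{either}\quad T_*=\infty\quad\text{or}\quad
T_1<T_*\le\frac4{\rho\,\underline\kappa}
\int_\Omega\operatorname{dist}(\theta_0(x),J)\,dx.
\]
In particular, there is $\epsilon_0>0$, with the same dependence as $T_1$, such
that $T_*=\infty$ whenever $\|\theta_0\|_1\le\epsilon_0\underline\kappa$.
\end{theorem}

\begin{remark}
Condition \textup{(H1)} allows $\lambda$ to change sign on $J$. Since it is
pointwise in $s$, it may also hold on a half-line. For example, let $n=2$,
$b>0$ and $\mu(s)=\mu_0e^{-\alpha s}$, with
$\lambda_0b\le e\alpha\sqrt{\gamma a\lambda_0\mu_0}$. Then \textup{(H1)} holds
with $\Lambda=\lambda(0)$ for all $s\le0$. Hence every $\theta_0\le0$ in
$H^1_0\cap L^\infty$ gives a global solution.
\end{remark}

\section{Local Well-posedness}

We call a triple a \emph{regular solution} if it is either a weak solution with
$n=2$, or one of the approximate solutions of Proposition \ref{approx} with
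$n=2,3$. In both cases $\u$ is an allowed test function in \eqref{weak}, and
$\phi_t,\theta_t\in L^2(0,T;L^2)$. Moreover $\u$, $\nabla\phi$ and
$\nabla\theta$ belong to $L^4((0,T)\times\Omega)$, and the triple is continuous
in time with values in $\bH\times H^1\times H^1$. We write $\underline\mu$ and
$\underline\kappa$ for positive lower bounds of $\mu(\theta)$ and
$\kappa(\theta)$.

\subsection{Preliminaries}

\subsubsection{Useful inequalities}

We need \eqref{GN} with an explicit leading constant. We obtain it by inserting
a tangent weight in the usual integration by parts.

\begin{lemma}\label{interp}
Let $n=2,3$ and $f\in H^2\cap H^1_0$ with $|f|\le L$. For every $\epsilon>0$,
\[
\|\nabla^2f\|\le(1+\epsilon)\|\Delta f\|+C_\epsilon L,\qquad
\|\nabla f\|_4^2\le\Big(\frac3\pi+\epsilon\Big)L\|\Delta f\|+C_\epsilon L^2,
\]
where $C_\epsilon$ depends only on $\epsilon$ and $\Omega$.
\end{lemma}

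\begin{proof}
By \cite[Theorem 3.1.1.1]{Gr},
$\|\nabla^2f\|^2\le\|\Delta f\|^2+c\|\nabla f\|_{L^2(\Gamma)}^2$. The last term
is at most $\epsilon\|\nabla^2f\|^2+C_\epsilon\|f\|^2$, and the first
inequality follows.

Let $0<k<\pi/(2L)$ and $h(s)=k\tan(ks)$, so that $h(0)=0$ and $h'=k^2+h^2$.
Integrating the divergence of $h(f)|\nabla f|^2\nabla f$ gives
\[
\int_\Omega(k^2+h(f)^2)|\nabla f|^4
\le\int_\Omega|h(f)||\nabla f|^2\big(|\Delta f|+2|\nabla^2f|\big).
\]
By Young's inequality the term containing $h(f)^2$ cancels, leaving
$2k\|\nabla f\|_4^2\le\|\Delta f\|+2\|\nabla^2f\|$. Let $k\to\pi/(2L)$ and use
the first inequality.
\end{proof}

The pressure bound in the next lemma is due to \cite{GGGP}. We include a short
proof.

\begin{lemma}\label{stokes}
Let $n=2$ and $\w\in D(S)$. Write $S\w=-\Delta\w+\nabla p$ with
$\int_\Omega p=0$. Then
\begin{equation}
\|\nabla\w\|_4+\|p\|_4\le c\|\nabla\w\|^{1/2}\|S\w\|^{1/2}.\label{press}
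\end{equation}
Consequently, for $\theta\in W^{1,4}$,
\begin{equation}
-(\nabla\cdot(2\mu(\theta)\D\w),S\w)\ge\frac{\underline\mu}2\|S\w\|^2
-C\|\nabla\theta\|_4^4\|\nabla\w\|^2.\label{coer}
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\nabla\w$ is \eqref{Lad}. Let
$\omega=\partial_1w_2-\partial_2w_1$, so that $\Delta\w=\nabla^\perp\omega$.
For smooth $f$ of mean zero, solve $-\Delta z=f$ with zero Neumann data. The
trace of $W^{1,4/3}(\Omega)$ lies in $L^2(\Gamma)$, so
$\|\nabla z\|_{L^2(\Gamma)}\le c\|f\|_{4/3}$. Since $S\w$ is orthogonal to
gradients,
\[
|(p,f)|=|(\Delta\w,\nabla z)|=\Big|\int_\Gamma\omega\,\partial_\tau z\Big|
\le c\|\omega\|^{1/2}\|\omega\|_{H^1}^{1/2}\|f\|_{4/3},
\]
where $\partial_\tau$ is the tangential derivative. This proves \eqref{press}.
With $\mu=\mu(\theta)$ we have
\[
-\nabla\cdot(2\mu\D\w)=\mu S\w-\nabla(\mu p)+p\nabla\mu-2\D\w\nabla\mu.
\]
Multiply by $S\w$, and apply \eqref{press} and Young's inequality to get
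\eqref{coer}.
\end{proof}

\subsubsection{Maximum principles and decay of the temperature}

\begin{lemma}\label{max}
A regular solution satisfies $|\phi|\le1$ and $\theta\in I(\theta_0)$. If $n=2$
and $J\ni0$ is a compact interval, then
\begin{equation}
\|\operatorname{dist}(\theta(t),J)\|_\infty
\le\frac4{\underline\kappa\,t}\|\operatorname{dist}(\theta_0,J)\|_1,
\qquad t>0.\label{cool}
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{2} with $(\phi-1)^+$ and $(-\phi-1)^+$ gives $|\phi|\le1$. Let
$v=(\pm\theta-k)^+$ with $k\ge0$. Since $\u$ is solenoidal, \eqref{3} shows
that $\|v(t)\|_r$ is nonincreasing for every $r\ge1$. This gives
$\theta\in I(\theta_0)$. For $r\ge2$ it also shows that
\[
\ddt\|v\|_r^r\le-2\underline\kappa\|\nabla v^{r/2}\|^2.
\]
For $n=2$ and $f\in H^1_0$, Ladyzhenskaya's inequality
$\|f\|_4^4\le2\|f\|^2\|\nabla f\|^2$ and H\"older's inequality give
$\|f\|^4\le2\|f\|_1^2\|\nabla f\|^2$. Hence $y=\|v\|_r^r$ satisfies
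$y'\le-\underline\kappa y^2\|v(s)\|_{r/2}^{-r}$ after any time $s$ with
$v(s)\ne0$. Therefore
\[
\|v(s+\tau)\|_r\le(\underline\kappa\tau)^{-1/r}\|v(s)\|_{r/2}.
\]
Iterate with $r=2^j$ and $\tau=2^{-j}t$, $j\ge1$. As $\sum2^{-j}=1$ and
$\sum j2^{-j}=2$, we get
$\|v(t)\|_\infty\le4(\underline\kappa t)^{-1}\|v(0)\|_1$. Now take for $\pm k$
the endpoints of $J$.
\end{proof}

\subsection{\emph{A priori} estimates}

\begin{lemma}\label{ident}
For a regular solution and any affine function $\Lambda=\Lambda(\theta)$,
\begin{align}
&\frac12\ddt\Big(\|\u\|^2+\int_\Omega\Lambda|\nabla\phi|^2\Big)
 +\int_\Omega2\mu|\D\u|^2+\gamma(\Lambda\Delta\phi,\xi)\notag\\
&\quad=\int_\Omega(\lambda-\Lambda)\D\u:\nabla\phi\otimes\nabla\phi
 +\Lambda'\int_\Omega\Big(\frac12\Delta\vartheta|\nabla\phi|^2
 -\gamma\xi\,\nabla\theta\cdot\nabla\phi\Big)+(\theta\g,\u),\label{en}\\
&\frac12\ddt\|\nabla\vartheta\|^2+\int_\Omega\kappa|\Delta\vartheta|^2
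 =-\int_\Omega\D\u:\nabla\vartheta\otimes\nabla\vartheta.\label{enth}
\end{align}
In particular,
\begin{equation}
\ddt\|\nabla\vartheta\|^2+\underline\kappa\|\Delta\vartheta\|^2
\le C\|\nabla\u\|^2.\label{th}
\end{equation}
\end{lemma}

\begin{proof}
Because $\phi_b$ does not depend on time,
\[
\frac12\ddt\int_\Omega\Lambda|\nabla\phi|^2
=\frac{\Lambda'}2\int_\Omega\theta_t|\nabla\phi|^2
-(\nabla\cdot(\Lambda\nabla\phi),\phi_t).
\]
This is justified by mollifying $\phi$ in time. The mollifications of
$\nabla\phi$ converge in $L^4$, and those of $\Delta\phi$ and $\phi_t$ in $L^2$,
locally in time. Insert $\theta_t=\Delta\vartheta-\u\cdot\nabla\theta$ and
$\phi_t=\gamma\xi-\u\cdot\nabla\phi$. The terms containing $\u$ add up to
\[
(\nabla\cdot(\Lambda\nabla\phi),\u\cdot\nabla\phi)
-\frac12\int_\Omega(\u\cdot\nabla\Lambda)|\nabla\phi|^2
=-\int_\Omega\Lambda\D\u:\nabla\phi\otimes\nabla\phi.
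\]
Adding \eqref{weak} with $\v=\u$ gives \eqref{en}. Testing the second equation
of \eqref{Kir} with $-\Delta\vartheta$ gives \eqref{enth}. By \eqref{GN}, its
right side is at most $C\|\nabla\u\|\|\Delta\vartheta\|$, whence \eqref{th}.
\end{proof}

\begin{lemma}\label{local}
Let $n=2$ and $\|\theta_0\|_\infty\le M$. There is $T_1>0$, with the dependence
stated in Theorem \ref{C}, such that the approximate solutions exist on
$[0,T_1]$ for all large $m$. Moreover,
$\sup_{[0,T_1]}\E+\int_0^{T_1}\N$ is bounded independently of $m$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be fixed below. Choose $\tilde\u=\Pi_{m_0}\u_0$ and
$\tilde\phi\in H^2$ with trace $\phi_b$ such that
\[
\|\u_0-\tilde\u\|^2+\|\nabla(\phi_0-\tilde\phi)\|^2\le\eta.
\]
For the approximate solution with $m\ge m_0$, put $\v=\u-\tilde\u$,
$\psi=\phi-\tilde\phi$, and
\[
y=\|\v\|^2+\|\nabla\psi\|^2,\qquad d=\|\nabla\v\|^2+\|\Delta\psi\|^2.
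\]
Then $y(0)\le\eta$. Testing \eqref{weak} with $\v$ and \eqref{2} with
$-\Delta\psi$ gives
\begin{align*}
\tfrac12y'+\underline\mu\|\nabla\v\|^2+\gamma\|\Delta\psi\|^2
&\le(\u\otimes\u+\lambda\nabla\phi\otimes\nabla\phi-2\mu\D\tilde\u,\nabla\v)
+(\theta\g,\v)\\
&\quad+(\u\cdot\nabla\phi-\gamma\Delta\tilde\phi+\gamma W'(\phi),\Delta\psi).
\end{align*}
Let $K=(1+\|\tilde\u\|_{\bV}+\|\tilde\phi\|_{H^2})^4$. By \eqref{Lad},
$\|\u\|_4^4+\|\nabla\phi\|_4^4\le c(yd+K)$. Young's inequality then yields
\[
y'+c_0d\le C_1yd+C_1K.
\]
Here $\theta$ enters only through $|\theta|\le M$, so $c_0$ and $C_1$ do not
depend on $\eta$, $\kappa$ or $\theta_0$. Take $\eta=c_0/(6C_1)$ and
$T_1=\eta/(C_1K)$. As long as $y\le3\eta$, we have $y'+c_0d/2\le C_1K$. By
continuity, $y(t)+\frac{c_0}2\int_0^td\le2\eta$ for all $t\le T_1$ in the
interval of existence. Then \eqref{th} bounds the temperature, and Proposition
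\ref{approx} shows that the solution exists on all of $[0,T_1]$.
\end{proof}

\subsection{Existence and uniqueness in Theorem \ref{A}}

\subsubsection{Continuous dependence and uniqueness}

Let $(\u_i,\phi_i,\theta_i)$, $i=1,2$, be weak solutions, and let bars denote
differences. Put $\w=S^{-1}\bar\u$, so that $\|\nabla\w\|=\|\bar\u\|_{\bV'}$ and
$\langle\bar\u_t,\w\rangle=\frac12\ddt\|\nabla\w\|^2$. Set
\begin{gather*}
y=\|\nabla\w\|^2+\|\bar\phi\|^2+\|\bar\theta\|^2,\qquad
d=\|\bar\u\|^2+\|\nabla\bar\phi\|^2+\|\nabla\bar\theta\|^2,\\
F=\sum_{i=1,2}\big(\|\u_i\|_4+\|\nabla\phi_i\|_4+\|\nabla\theta_i\|_4\big).
\end{gather*}
Then $F\in L^4(0,T)$ and, by \eqref{Lad},
\begin{equation}
\|\nabla\w\|_4+\|\bar\phi\|_4+\|\bar\theta\|_4\le cy^{1/4}d^{1/4}.\label{yd}
\end{equation}
Test the difference of the momentum equations with $\w$. Integration by parts
gives
$(2\mu(\theta_1)\D\bar\u,\D\w)=-(\nabla\cdot(2\mu(\theta_1)\D\w),S\w)$, so
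\eqref{coer} applies. We find
\begin{align*}
\frac12\ddt\|\nabla\w\|^2+\frac{\underline\mu}2\|\bar\u\|^2
&\le CF^4y+CF(\|\bar\u\|+\|\nabla\bar\phi\|)\|\nabla\w\|_4\\
&\quad+C(\|\nabla\u_2\|+F^2)\|\bar\theta\|_4\|\nabla\w\|_4+Cy.
\end{align*}
The second term on the right comes from the differences of $\u\otimes\u$ and of
$\nabla\phi\otimes\nabla\phi$. The third comes from those of $\mu(\theta)$ and
$\lambda(\theta)$, and the last from buoyancy. Next, test the differences of
\eqref{2} and \eqref{3} with $\bar\phi$ and $\bar\theta$. Transport by $\u_1$
drops out, and
\begin{align*}
\frac12\ddt\|\bar\phi\|^2+\gamma\|\nabla\bar\phi\|^2
&\le F\|\bar\u\|\|\bar\phi\|_4+C\|\bar\phi\|^2,\\
\frac12\ddt\|\bar\theta\|^2+\underline\kappa\|\nabla\bar\theta\|^2
&\le F\|\bar\u\|\|\bar\theta\|_4+CF\|\nabla\bar\theta\|\|\bar\theta\|_4.
\end{align*}
Summing and using \eqref{yd},
\[
y'+cd\le C(1+F^4)y+CFy^{1/4}d^{3/4}+C(\|\nabla\u_2\|+F^2)y^{1/2}d^{1/2}.
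\]
Hence $y'\le C(1+F^4+\|\nabla\u_2\|^2)y$. The coefficient is integrable, and
Gronwall's lemma proves Theorem \ref{A}(1).

\subsubsection{Existence}

Lemma \ref{local} and Proposition \ref{limit} give a weak solution on
$[0,T_1]$. Let $T_*$ be the supremum of all existence times. By uniqueness, the
solutions on different intervals agree. The final value of a weak solution on a
closed interval again satisfies \eqref{data}, so the solution can be continued.
Hence $T_*>T_1$, and there is no weak solution on $[0,T_*]$ if $T_*<\infty$.

If $\sup\E+\int\N$ is finite on an interval, the equations give the bounds on
the time derivatives required in Definition \ref{def}. Therefore
\begin{equation}
T_*<\infty\quad\Longrightarrow\quad
\sup_{[0,T_*)}\E+\int_0^{T_*}\N\,dt=\infty.\label{crit}
\end{equation}

\section{Global Solutions}

\subsection{Global weak solutions}

\subsubsection{\emph{A priori} estimates}

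\begin{proposition}\label{key}
Let $J$ be admissible. There are a function $\Lambda$, affine and positive on
$J$, and constants $\zeta,c,C>0$, such that every regular solution with values
of $\theta$ in $J$ satisfies
\begin{equation}
\mathcal F'+c\N\le C,\qquad
\mathcal F=\|\u\|^2+\int_\Omega\Lambda(\theta)|\nabla\phi|^2
+\zeta\|\nabla\vartheta\|^2.\label{F}
\end{equation}
Consequently, it satisfies \eqref{diss} on its interval of existence.
\end{proposition}

\begin{proof}
Since $|\phi-\Phi|\le\ell$, Lemma \ref{interp} gives
\begin{equation}
\|\nabla\phi\|_4^2\le\Big(\frac{3\ell}\pi+\epsilon\Big)\|\Delta\phi\|
+C_\epsilon,\qquad
\|\nabla^2\phi\|\le(1+\epsilon)\|\Delta\phi\|+C_\epsilon.\label{phi4}
\end{equation}

\textbf{Case 1. Condition (H1).} By compactness there is $q\in(0,1)$ such that
$|\lambda-\Lambda|\le q\,\omega_n\sqrt{\gamma\Lambda\mu}$ on $J$. Put
\[
X=\|\sqrt{2\mu(\theta)}\,\D\u\|,\qquad Y=\sqrt{\gamma\Lambda}\,\|\Delta\phi\|.
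\]
As $\D\u$ is trace free,
$|\D\u:\nabla\phi\otimes\nabla\phi|\le\nu_n|\D\u||\nabla\phi|^2$ with
$\nu_n=\sqrt{1-1/n}$. The number $\omega_n$ is chosen so that
$3\ell\omega_n\nu_n/(\sqrt2\pi)=2$. Thus \eqref{phi4}, with $\epsilon$ small,
gives
\begin{equation}
\int_\Omega(\lambda-\Lambda)\D\u:\nabla\phi\otimes\nabla\phi
\le\frac{q\,\omega_n\nu_n}{\sqrt2}\sqrt{\gamma\Lambda}\,X\|\nabla\phi\|_4^2
\le(1+q)XY+CX.\label{mis}
\end{equation}
Since $W'(\phi)$ and $\theta$ are bounded, \eqref{en} with this constant
$\Lambda$ yields
\[
\frac12\ddt\big(\|\u\|^2+\Lambda\|\nabla\phi\|^2\big)
+\frac{1-q}2(X^2+Y^2)\le C(X+Y).
\]
Adding a small multiple $\zeta/2$ of \eqref{th} proves \eqref{F}.

\textbf{Case 2. Condition (H2).} We may assume $|J|>0$, since $\{0\}$ satisfies
(H1). Take $\Lambda=\lambda$, so that the first term on the right of \eqref{en}
vanishes. Put $\beta=\lambda_0|b|$ and $L=\overline\kappa_J|J|$. Then
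$|\vartheta|\le L$, and (H2) reads
\begin{equation}
\beta L\le\tfrac15\kappa_J\min\{P_1,P_2\}.\label{bL}
\end{equation}
Let $Y_0=\|\Delta\phi\|+C_0$ and $Z_0=\|\Delta\vartheta\|+C_0$. Because
$3\ell/\pi<2$ and $3/\pi<1$, Lemma \ref{interp} shows that for large $C_0$,
\begin{equation}
\begin{gathered}
\|\nabla\phi\|_4^2\le2Y_0,\qquad \|\nabla\vartheta\|_4^2\le LZ_0,\\
\|\xi\|\le Y_0,\qquad \|\nabla^2\phi\|\le\tfrac{11}{10}Y_0,\qquad
\|\nabla^2\vartheta\|\le\tfrac{11}{10}Z_0.
\end{gathered}\label{YZ}
\end{equation}
From now on we use $L$ only through \eqref{bL} and \eqref{YZ}.

Extend the outer normal $\mathbf n$ to a smooth field on $\overline\Omega$ with
$|\mathbf n|\le1$. The divergence theorem for $\mathbf n|\nabla f|^3$ gives
\[
\int_\Gamma|\nabla f|^3\le3\|\nabla f\|_4^2\|\nabla^2f\|+c\|\nabla f\|_4^3,
\qquad f\in H^2.
\]
After enlarging $C_0$, we therefore have
$\int_\Gamma|\nabla\phi|^3\le7Y_0^2$ and
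$\int_\Gamma|\nabla\vartheta|^3\le4LZ_0^2$.

An integration by parts turns the term containing $\Lambda'$ in \eqref{en} into
$\mathcal R_1+\mathcal R_2$, where
\[
\mathcal R_1=-\lambda'\int_\Omega\nabla\vartheta\cdot
\Big(\nabla^2\phi\,\nabla\phi+\frac\gamma{\kappa(\theta)}\xi\nabla\phi\Big),
\qquad
\mathcal R_2=\frac{\lambda'}2\int_\Gamma\partial_{\mathbf n}\vartheta\,
|\nabla\phi|^2.
\]
Define
\[
X=\sqrt{\mu_J}\,\|\D\u\|,\quad Y=\sqrt{\gamma\lambda_J}\,Y_0,\quad
Z=\frac{\sqrt{\mu_J}\,\kappa_J}LZ_0,\quad \zeta=\frac{\mu_J\kappa_J}{L^2}.
\]
H\"older's inequality gives
\begin{align*}
\mathcal R_1&\le2\beta\Big(1+\frac\gamma{\kappa_J}\Big)L^{1/2}Y_0^{3/2}Z_0^{1/2}
=\frac{2\beta L}{\kappa_JP_1}Y^{3/2}Z^{1/2},\\
\mathcal R_2&\le\frac\beta2\,196^{1/3}L^{1/3}Y_0^{4/3}Z_0^{2/3}
\le\frac{3\beta L}{\kappa_JP_2}Y^{4/3}Z^{2/3}.
\end{align*}
If $bs\le0$ on $J$, then $\lambda'\vartheta$ is nonnegative in $\Omega$ and
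vanishes on $\Gamma$. In that case $\mathcal R_2\le0$, and $P_2$ is not needed.
In either case, \eqref{bL} and Young's inequality give
\[
\mathcal R_1+\mathcal R_2\le\tfrac25Y^{3/2}Z^{1/2}+\tfrac35Y^{4/3}Z^{2/3}
\le\tfrac7{10}Y^2+\tfrac3{10}Z^2.
\]
Now add $\zeta$ times \eqref{enth} to \eqref{en}. The new term on the right is
at most $\zeta L\|\D\u\|Z_0=XZ\le X^2+\frac14Z^2$. The dissipative terms on the
left add up to at least $2X^2+Y^2+Z^2-C(Y+Z)$. Hence
\[
\tfrac12\mathcal F'+X^2+\tfrac3{10}Y^2+\tfrac9{20}Z^2\le C(X+Y+Z),
\]
which implies \eqref{F}.

In both cases $\mathcal F$ is comparable to $\E$, and $\E\le C(1+\N)$. So
\eqref{diss} follows from \eqref{F} by Gronwall's lemma and integration.
\end{proof}

\subsubsection{Proof of Theorem \ref{B}}

The approximate temperatures take values in $I(\theta_0)\subset J$. By
Propositions \ref{key} and \ref{approx}, the approximate solutions are global
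and satisfy \eqref{diss} uniformly in $m$. Proposition \ref{limit} and a
diagonal argument give a global weak solution. It inherits \eqref{diss} by weak
lower semicontinuity. \qed

\subsubsection{Proof of Corollary \ref{cor}}

(1) The constants in \eqref{Theta} depend only on $\Omega$ and satisfy
\[
\|\nabla f\|_4^2\le c_1c_2\|f\|_\infty
\big(\|\Delta f\|+\|f\|+\|f\|_{H^{3/2}(\Gamma)}\big),\qquad f\in H^2;
\]
see \cite[Section 4.1.1]{Wu}. We claim that $c_1c_2\ge6/\pi$. Let $p$ solve
$p'=\cos^{2/3}(\pi p/4)$, $p(0)=0$. It reaches the value $2$ at a finite point,
and we continue it by that constant. Then $p\in C^2[0,\infty)$ and, taking $p$
as the variable of integration,
\[
\int_0^\infty(p')^4=\int_0^2\cos^2\frac{\pi p}4\,dp=1,\qquad
\int_0^\infty(p'')^2=\frac{\pi^2}{36}\int_0^2\sin^2\frac{\pi p}4\,dp
=\frac{\pi^2}{36}.
\]
For $f_h=1-p(\operatorname{dist}(x,\Gamma)/h)$ we have $\|f_h\|_\infty=1$. As
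$h\to0$, we have $h^3\|\nabla f_h\|_4^4\to|\Gamma|$ and
$h^3\|\Delta f_h\|^2\to\pi^2|\Gamma|/36$. This proves the claim. Thus, for
$|s|\le\Theta_1$,
\begin{equation}
|\lambda(s)-\lambda(0)|\le\frac\pi{12\sqrt2}\sqrt{\gamma\lambda(0)\mu(s)}.
\label{cmp}
\end{equation}
It remains to note that $\omega_2\ge2\pi/3>11\pi/(12\sqrt2)$.

(2) If $\delta\le\sqrt{1+R}$, take $\Lambda=\gamma\mu(1+R)$. On $I(\theta_0)$ we
have $|\lambda-\Lambda|\le\gamma\mu(1+\delta)\le2\sqrt{\gamma\Lambda\mu}$, so
(H1) holds because $\omega_2>2$. If $\sqrt{1+R}<\delta\le R^{2/3}/32$, then
$R\ge2$, and $J=I(\theta_0)$ has $\lambda_J\ge\gamma\mu R/2$. Hence
\[
\tfrac15\min\{P_1,P_2\}\ge\tfrac1{10}\gamma\mu(R/2)^{2/3}
\ge2\gamma\mu\delta\ge\lambda_0|b||J|,
\]
which is (H2). If $b\theta_0\le0$, then $\lambda_0|b||J|=\gamma\mu\delta$ and
$P_1/5=\gamma\mu R^{3/4}/10$, so (H2) holds again. The last assertion follows
from \eqref{cmp}. \qed

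\subsubsection{Proof of Theorem \ref{C}}

We have already shown that $T_*>T_1$. Let $T_c$ be the upper bound in the
statement, and suppose that $T_*>T_c$. By \eqref{cool}, $\theta(T_c)$ takes
values in $J+[-\rho,\rho]$; this is trivially true if $T_c=0$. Theorem \ref{B},
applied from time $T_c$, gives $T_*=\infty$.

For the last assertion, take $J=\{0\}$ and $\rho$ so small that $[-\rho,\rho]$
satisfies (H1) with $\Lambda=\lambda(0)$. This choice does not involve $\kappa$,
and $\epsilon_0=\rho T_1/4$ works. \qed

\subsubsection{Proof of Theorem \ref{A}(4)}

Suppose that $T_*<\infty$ and that $f$, one of $\phi$ and $\vartheta$, is
uniformly continuous on $(T_*/2,T_*)\times\Omega$. Then the family $\{f(t)\}$ is
precompact in $C(\overline\Omega)$. Given $\eta>0$, there are finitely many
smooth functions $f_j$ such that each $f(t)$ is uniformly within $\eta$ of one
of them. Applying \eqref{GN} to $f(t)-f_j$ gives
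\[
\|\nabla f\|_4^2\le c\eta\|\Delta f\|+C_\eta,\qquad T_*/2<t<T_*,
\]
with $c$ independent of $\eta$.

Let $J=I(\theta_0)$. If $f=\phi$, take $\Lambda=1$. For small $\eta$ the left
side of \eqref{mis} is at most $XY+CX$, so Case 1 of Proposition \ref{key} gives
\eqref{F} on $(T_*/2,T_*)$. If $f=\vartheta$ and $\lambda_J>0$, then \eqref{YZ}
holds with $L=c\eta$, and \eqref{bL} holds for small $\eta$. So Case 2 gives
\eqref{F}. Either conclusion contradicts \eqref{crit}. \qed

\subsection{Global strong solutions}

Here $n=2$ and $\phi_b\in H^{5/2}(\Gamma)$. We use the following local result
\cite[Theorem 2.1]{Wu}. If the data satisfy \eqref{data} and lie in
$\bV\times H^2\times H^2$, a strong solution exists on an interval whose length
depends on the data only through their norms in that space. No smallness is
assumed there.

\subsubsection{\emph{A priori} estimates}

Put
\[
A=\|\nabla\u\|^2+\|\xi\|^2+\|\Delta\vartheta\|^2,\qquad
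B=\|S\u\|^2+\|\nabla\xi\|^2+\|\nabla\Delta\vartheta\|^2.
\]

\begin{lemma}\label{high}
Every strong solution satisfies
\begin{equation}
A'+cB\le C(1+\E)(1+\N)(1+A).\label{AB}
\end{equation}
\end{lemma}

\begin{proof}
Let $\U=(\u,\nabla\phi,\nabla\vartheta)$ and
$G=1+\big\||\U||\nabla\U|\big\|+\|\U\|_6^3$. Elliptic regularity and
$|\phi|\le1$ give
\[
\|\U\|_{H^1}^2\le C(1+A),\qquad \|\U\|_{H^2}^2\le C(1+A+B).
\]
Test \eqref{1} with $S\u$ and use \eqref{coer}:
\[
\frac12\ddt\|\nabla\u\|^2+\frac{\underline\mu}2\|S\u\|^2
\le C\|\U\|_4^4A+CG\|S\u\|.
\]
By \eqref{2} and \eqref{Kir}, both $\xi$ and $\Delta\vartheta$ belong to
$L^2(0,T;H^1_0)$. Their time derivatives $\Delta\phi_t-W''(\phi)\phi_t$ and
$\Delta\vartheta_t$ belong to $L^2(0,T;H^{-1})$. Inserting
$\phi_t=\gamma\xi-\u\cdot\nabla\phi$ and
$\vartheta_t=\kappa\Delta\vartheta-\u\cdot\nabla\vartheta$, we obtain
\begin{align*}
\frac12\ddt\|\xi\|^2&=-(\nabla\phi_t,\nabla\xi)-(W''(\phi)\phi_t,\xi)\\
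&\le-\gamma\|\nabla\xi\|^2+CG\|\nabla\xi\|+C(A+\|\U\|_4^4),\\
\frac12\ddt\|\Delta\vartheta\|^2&=-(\nabla\vartheta_t,\nabla\Delta\vartheta)
\le-\underline\kappa\|\nabla\Delta\vartheta\|^2+CG\|\nabla\Delta\vartheta\|.
\end{align*}
Thus $A'+cB\le CG^2+C(1+\|\U\|_4^4)(1+A)$. By \eqref{Lad},
\[
G^2\le C+C\|\U\|_4^2(1+A)^{1/2}(1+A+B)^{1/2}+C\|\U\|_4^4(1+A).
\]
Young's inequality and $\|\U\|_4^4\le C\E(1+\N)$ complete the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{A}(2) and (3)}

(2) Let $t_0<T<T_*$ be such that
$(\u,\phi,\theta)(t_0)\in\bV\times H^2\times H^2$. Almost every $t_0$ has this
property. By part (1), the local strong solution starting at $t_0$ coincides
with the weak solution. The factor $(1+\E)(1+\N)$ in \eqref{AB} is integrable
on $[0,T]$. So Gronwall's lemma gives a fixed bound for $A$ on every subinterval
$[t_0,t]$ of $[t_0,T]$ on which the solution is strong. Finitely many
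applications of the local result then cover $[t_0,T]$.

(3) Let $T_*=\infty$. In the rest of the proof, constants may depend on the
solution. Testing \eqref{3} with $\theta$ shows that $\|\theta\|$ decays
exponentially. Applying \eqref{cool} with $J=\{0\}$ on $[t-1,t]$ gives
$\|\theta(t)\|_\infty\le Ce^{-ct}$. So $\theta$ eventually takes values in an
admissible interval, and Proposition \ref{key} yields
\begin{equation}
\sup_{t\ge0}\Big(\E(t)+\int_t^{t+1}\N\,d\tau\Big)<\infty.\label{unif}
\end{equation}
Now let $\phi_b\in H^{5/2}(\Gamma)$. Since $A\le C(1+\N)$, the uniform Gronwall
lemma applied to \eqref{AB} bounds $A$ on $[1,\infty)$. Then $\E$ and $\N$ are
bounded there, and \eqref{AB} gives $A'\le C$ for $t\ge1$.

Take $\Lambda=\lambda(0)$ in \eqref{en}, and add $\Lambda$ times the identity
$\ddt\int_\Omega W(\phi)=\gamma(W'(\phi),\xi)$. This gives
\[
\ddt\Big(\frac12\|\u\|^2+\frac\Lambda2\|\nabla\phi\|^2
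+\Lambda\int_\Omega W(\phi)\Big)
+\underline\mu\|\nabla\u\|^2+\gamma\Lambda\|\xi\|^2
\le C\|\theta\|_\infty(1+\N).
\]
By \eqref{unif}, the right side is integrable on $(0,\infty)$. Together with
\eqref{th}, this shows that $A\in L^1(0,\infty)$. A nonnegative integrable
function whose derivative is bounded above tends to zero. Hence $A(t)\to0$, and
the proof of Theorem \ref{A} is complete. \qed

\section{Conclusion}

In two dimensions, problem \eqref{1}--\eqref{4} is locally well posed in the
energy class for every bounded temperature, and all its global solutions relax.
Solutions are global if the temperature lies in an admissible interval, or is
close to one in $L^1$ in the sense of Theorem \ref{C}. The first of these
conditions also gives global weak solutions in three dimensions.

The statement one would most like to have is that $T_*=\infty$ for all data in
two dimensions, or at least whenever $\lambda(\theta_0)>0$. We have not decided
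it, and we do not claim that (H1) or (H2) is optimal. The principal part of the
system is invariant under the scaling
$(\u,\phi,\theta)\mapsto(r\u,\phi,\theta)(r^2t,rx)$. The maximum principles
therefore give bounds that are exactly critical. By Theorems \ref{A} and
\ref{C}, a singularity would have to form no later than an explicit time
proportional to $\|\theta_0\|_1/\underline\kappa$. It would destroy the
continuity of the phase function and, for positive surface tension, that of the
temperature too.

\section{Appendix}

We use a semi-Galerkin scheme in which only the velocity is discretised. It
follows Type B in \cite{Wu}; the construction below also covers $n=3$. Write
$Q=(0,T)\times\Omega$ and
$\mathcal X=H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)$.

\begin{proposition}\label{approx}
Let $n=2,3$ and $m\in\mathbb N$, and assume \eqref{data}. There are
$T_m\in(0,\infty]$ and a triple such that, for every $T<T_m$,
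\[
\u\in W^{1,\infty}(0,T;\bV_m),\qquad \phi-\Phi,\ \theta\in\mathcal X,\qquad
|\phi|\le1,\qquad\theta\in I(\theta_0).
\]
It solves \eqref{2}, \eqref{3}, and \eqref{weak} for $\v\in\bV_m$, with initial
data $(\Pi_m\u_0,\phi_0,\theta_0)$. If $T_m<\infty$, then $\E$ is unbounded on
$[0,T_m)$.
\end{proposition}

\begin{proof}
Let $I=I(\theta_0)$. Let $\chi:\mathbb R\to I$ be the inverse of
$I\ni s\mapsto\int_0^s\kappa$, extended continuously by constants. Let $F=W'$ on
$[-1,1]$ and $F=0$ elsewhere. Consider the closed convex set
\[
\mathcal K=\Big\{\w\in C([0,T];\bV_m):\sup_t\|\w\|\le\|\u_0\|+1\Big\}
\times L^2(Q)\times L^2(Q).
\]
Given $(\w,\hat\phi,\hat\vartheta)\in\mathcal K$, solve the linear equations
\[
\phi_t+\w\cdot\nabla\phi-\gamma\Delta\phi=-\gamma F(\hat\phi),\qquad
\vartheta_t+\w\cdot\nabla\vartheta-\kappa(\chi(\hat\vartheta))\Delta\vartheta=0
\]
with the prescribed initial and boundary data. The field $\w$ is bounded, and
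the diffusion coefficients lie between positive constants. Testing with
$-\Delta\phi$ and $-\Delta\vartheta$ therefore bounds $\phi-\Phi$ and
$\vartheta$ in $\mathcal X\cap L^\infty(0,T;H^1_0)$. The same estimate and the
method of continuity give unique solvability. Define $\u$ by
$\u(0)=\Pi_m\u_0$ and by \eqref{weak} for $\v\in\bV_m$, where in all terms
except $\u_t$ we replace $(\u,\theta)$ by $(\w,\chi(\vartheta))$.

For $T\le1$, these bounds and a bound for $\sup_t\|\u_t\|$ depend on the data
only through $I$, $\phi_b$ and a bound for $\E(0)$. For small $T$, the map
$(\w,\hat\phi,\hat\vartheta)\mapsto(\u,\phi,\vartheta)$ therefore sends
$\mathcal K$ into a precompact subset of itself. It is continuous, by
compactness and uniqueness for the linear equations. Schauder's theorem gives a
fixed point.

At the fixed point, testing with $(\pm\phi-1)^+$ gives $|\phi|\le1$. The
function $\theta=\int_0^\vartheta dr/\kappa(\chi(r))$ solves
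$\theta_t+\u\cdot\nabla\theta=\Delta\vartheta$. Testing with $(\theta-\max I)^+$
and $(\min I-\theta)^+$ gives $\theta\in I$, and hence $\theta=\chi(\vartheta)$.
So the truncations are inactive, and $\theta\in\mathcal X$ by \eqref{GN}. The
construction can be repeated with a fixed step as long as $\E$ stays bounded.
\end{proof}

\begin{proposition}\label{limit}
Suppose that the approximate solutions exist on $[0,T]$ for all large $m$, with
$\sup_{[0,T]}\E+\int_0^T\N$ bounded independently of $m$. Then a subsequence
converges to a weak solution on $[0,T]$, weakly in $\bH\times H^1\times H^1$ at
every time.
\end{proposition}

\begin{proof}
By interpolation, $\u^m$ is bounded in $L^{8/n}(0,T;L^4)$. By \eqref{GN},
$\nabla\phi^m$ and $\nabla\theta^m$ are bounded in $L^4(Q)$. Since $\Pi_m$ is a
contraction on $\bV$, the equations bound $\u^m_t$ in $L^{4/n}(0,T;\bV')$ and
$\phi^m_t,\theta^m_t$ in $L^{4/n}(0,T;L^2)$. By the Aubin--Lions--Simon theorem
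\cite{Si}, along a subsequence $\u^m$ converges in
$L^2(0,T;\bH)\cap C([0,T];\bV')$, and $\phi^m,\theta^m$ converge in
$L^2(0,T;H^1)\cap C([0,T];L^2)$. We may also assume convergence a.e.\ in $Q$.
The functions $\mu(\theta^m)$, $\lambda(\theta^m)$, $\kappa(\theta^m)$ and
$W'(\phi^m)$ are uniformly bounded and converge a.e. Hence every term of the
equations passes to the limit in the sense of distributions. The limit inherits
all the bounds, so it is a weak solution.
\end{proof}

\end{document}
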